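\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PH}{\mathcal H}
\newcommand{\MP}{\mathcal P}
\newcommand{\cH}{\overline{\mathcal H_d}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\title[Geometrically finite polynomials on $\partial\PH_d$]{Geometrically finite polynomials on the boundary of the main hyperbolic component: the quasiconformal classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to quasiconformal conjugacy and in every degree, the geometrically finite polynomials in the closure of the main hyperbolic component $\PH_d$. A conjugacy class meets $\cH$ if and only if its members have no repelling periodic cut point and exactly one \emph{sink}. The conjugacy is needed only in those parabolic basins, other than the basin of the sink, that contain several critical grand orbits. If there are none, the polynomial itself lies in $\cH$. For each $d\ge4$ the conjugacy cannot be omitted in general.
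\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\MP_d$ be the space of monic centered polynomials of degree $d\ge2$. The \emph{main hyperbolic component} $\PH_d\subseteq\MP_d$ consists of the maps whose critical points all lie in the immediate basin of one attracting fixed point. We call a polynomial \emph{geometrically finite} if its Julia set is connected and every critical point in the Julia set is preperiodic.

Luo \cite[Theorem 1.1]{Luo} proved that the pointed Hubbard trees of the geometrically finite maps on $\partial\PH_d$ are exactly the iterated-simplicial ones. This is a classification up to conjugacy on the Julia set. A single tree is usually shared by a family of positive dimension, containing many quasiconformal conjugacy classes, and Luo leaves open which members of the family lie on $\partial\PH_d$. In this paper,
\begin{itemize}
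\item We determine which quasiconformal conjugacy classes of geometrically finite polynomials meet $\cH$. There is no restriction on the degree, the parabolic cycles or the critical orbits.
\item We decide membership in $\cH$ itself when the parabolic basins, apart from a distinguished one, carry one critical grand orbit each.
\item For any number of critical orbits, we give an open sufficient condition for membership in terms of Lavaurs maps.
\end{itemize}

\subsection*{Principal polynomials}
A \emph{sink} of a geometrically finite polynomial $f$ is an attracting periodic point, or a parabolic periodic point at which the number of landing external rays equals the number of attracting petals. We call $f$ \emph{principal} if it has exactly one sink $p$ and no repelling periodic point is a cut point of its Julia set. The sink is then a fixed point.

The parabolic periodic points other than $p$ are called \emph{outer}. An \emph{outer basin} is the set of all points attracted to an outer cycle through a given cycle of petals. It is \emph{rigid} if its critical points belong to a single grand orbit.

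A sequence $f_n\to f$ in $\MP_d$ \emph{preserves relations} if
\begin{itemize}
\item each parabolic cycle of $f$ is a limit of cycles of $f_n$ with the same period, multiplier and number of petals;
\item each critical point $c\in J(f)$ is a limit of critical points $c_n$ of $f_n$ of the same local degree, and $f^i(c)=f^j(c')$ implies $f_n^i(c_n)=f_n^j(c'_n)$.
\end{itemize}
Critical points in the Fatou set may move freely. We say that $f$ lies \emph{stably} in $\cH$ if every such sequence is eventually in $\cH$.

\begin{theorem}\label{thm:main}
For a geometrically finite polynomial $f\in\MP_d$, the following are equivalent.
\begin{enumerate}
\item $f$ is quasiconformally conjugate to a polynomial in $\cH$.
\item $f$ is principal.
\item $f$ is principal and is conjugate to a polynomial lying stably in $\cH$, by a quasiconformal map whose dilatation is supported in the non-rigid outer basins.
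\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) follows from \cite{Luo}; the new part is (2)$\Rightarrow$(3). It contains the following exact statement, which we prove first.

\begin{theorem}\label{thm:rigid}
A principal polynomial whose outer basins are all rigid lies stably in $\cH$.
\end{theorem}

Here the dynamics on the basin of the sink is arbitrary, and critical points are allowed on the Julia set. Since the sink attracts a critical point, the rigidity hypothesis is automatic for $d\le3$. In higher degrees it cannot be removed.

\begin{prop}\label{prop:ex}
For every $d\ge4$ there is a principal polynomial outside $\cH$.
\end{prop}

For $d=4$ such examples are due to Cao, Wang and Yin \cite[Example 6.2]{CWY}. Thus membership in $\cH$ is not a quasiconformal invariant, and Theorem \ref{thm:main} is as much as a quasiconformally invariant criterion can say. We do not obtain a necessary and sufficient condition for an individual polynomial with a non-rigid outer basin.

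\subsection*{Lavaurs maps}
Our method is to perturb $f$ directly, rather than to degenerate Blaschke products. Suppose, for illustration, that $p$ is attracting with immediate basin $U$, that there is one outer basin, and that its cycle lies on $\partial U$. Then $U$ determines an annulus in the repelling \'Ecalle cylinder, and the critical orbits in the outer basin determine finitely many points in the attracting cylinder. We call $f$ \emph{aligned} if some translation carries these points into the annulus. The general notion is Definition \ref{def:aligned}.

\begin{theorem}\label{thm:aligned}
Every aligned polynomial lies stably in $\cH$.
\end{theorem}

We prove this by removing the petals and the critical points on the Julia set one at a time. A finite test (Proposition \ref{prop:test}) shows that no repelling cut point is created along the way. Rigid outer basins can always be aligned, and a quasiconformal deformation brings any outer basin close to a rigid one.

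\subsection*{Comparison with Kleinian groups}
Every regular $b$-group lies on a Bers boundary \cite{Ab}, and Theorem \ref{thm:rigid} is a counterpart of this fact. An attracting cylinder with $j$ marked points has $j-1$ moduli, which have no analogue for a cusp. These moduli account for Proposition \ref{prop:ex}.

\subsection*{Notes and references}
The closest earlier work is \cite{Luo}. There the dynamics on an attracting basin can be prescribed, but the positions of the critical points in the parabolic basins are only bounded. Necessary conditions for membership in $\cH$ appear in \cite{BOPT,CWY}, and the order in which we absorb Fatou components resembles the growth of the Fatou trees of \cite{CWY}. Cusps are dense in $\partial\PH_d$ by \cite{GPW}. That closures of hyperbolic components need not be quasiconformally closed is known from \cite{Tan,IM}.

Several of our tools are classical. Perturbing in higher degree and then straightening is Douady's device \cite{Do83}. Parabolic implosion is due to Douady and Lavaurs \cite{La,Do94}. It was extended to several petals by Oudkerk \cite{Ou}, and the relevant vector fields are studied in \cite{DES}; we prove the special case that we need. Turning a parabolic point into an attracting one goes back to \cite{Ha,CT}. Przytycki \cite{Pr} arranges critical values in a parabolic basin by quasiconformal deformation. Proposition \ref{prop:test} is a variant of the expansion property of Hubbard trees \cite{Po}.

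\subsection*{Outline of the paper}
Alignment is defined in \S\ref{sec:pr}, and \S\ref{sec:par} contains the analysis near parabolic points. Theorems \ref{thm:aligned} and \ref{thm:rigid} are proved in \S\ref{sec:ind}. Theorem \ref{thm:main} and Proposition \ref{prop:ex} are proved in \S\ref{sec:qc}.

\section{Principal polynomials}\label{sec:pr}

In this section we prove that the geometrically finite maps in $\cH$ are principal, and we define alignment. Throughout, $f$ is geometrically finite, with Julia set $J$ and filled Julia set $K$.

\subsection*{Background}
The set $J$ is locally connected \cite{TY}. Every bounded Fatou component is a Jordan domain, eventually mapped to an attracting or parabolic one. On the boundary of a periodic component the return map is conjugate to $z^\delta$ with $\delta\ge2$ \cite{RY}.

There is a post-critically finite $P\in\MP_d$ and a conjugacy $J\to J(P)$ matching the landing points of rays with equal angles (\cite{Ha}; see \cite[\S5]{Luo}). We call $P$ the \emph{model} of $f$. For regulated arcs and Hubbard trees of $P$ see \cite{DH,Po}.

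The rays landing at $z\in J$ cut the plane into \emph{sectors}, each containing exactly one component of $K-\{z\}$. Two bounded Fatou components having $z$ on their boundaries lie in different sectors at $z$.

Let $v$ be a parabolic point and $F$ an iterate with $F(v)=v$ and $F'(v)=1$. We identify an attracting petal with its immediate basin $B$. It has a Fatou coordinate $\Phi:B\to\C$ with $\Phi\circ F=\Phi+1$. A repelling petal has an entire parametrization $\Psi$ with $\Psi(w+1)=F(\Psi(w))$, injective on a left half-plane. Every repelling petal contains a ray landing at $v$, and every such ray lands through a repelling petal \cite[\S18]{Mi}.

\subsection*{Counting rays}
For a non-repelling periodic point $z$, let $m(z)$ be the number of attracting petals and $r(z)$ the number of landing rays. Both are $0$ if $z$ is attracting.

\begin{lem}\label{lem:count}
If $f$ has no repelling periodic cut point, then
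$$\sum_z\big(1+m(z)-r(z)\big)=1.$$
In particular $f$ has a sink. If $f$ is principal, every outer point has $r=m+1$ and multiplier $1$.
\end{lem}
\begin{proof}
Let $f^k$ fix all non-repelling periodic points and all rays landing at them. It has $d^k$ fixed points counted with multiplicity, and $d^k-1$ fixed rays. A repelling fixed point is simple and receives exactly one ray, which is fixed. A non-repelling one has multiplicity $1+m(z)$. This gives the formula.

Each term is at most $1$, with equality exactly at sinks. If there is one sink, the other terms must therefore vanish. The order of the multiplier divides both $m$ and $r=m+1$.
\end{proof}

\begin{prop}\label{prop:nec}
A geometrically finite polynomial in $\cH$ is principal.
\end{prop}
\begin{proof}
By \cite[Proposition 5.3]{Luo}, every periodic cut point of such a map is parabolic and has $m=r$ or $m=r-1$. So every term in Lemma \ref{lem:count} is $0$ or $1$, and there is exactly one sink.
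\end{proof}

For the rest of this section $f$ is principal, with sink $p$.

\begin{lem}\label{lem:wake}
Suppose that $p$ is attracting, with immediate basin $U$, and that $\partial U$ contains no critical point. Then either $f\in\PH_d$, or $\partial U$ contains an outer cycle.
\end{lem}
\begin{proof}
If $K=\overline U$, all critical points lie in $U$. Otherwise there is a \emph{wake}, meaning a sector at a point of $\partial U$ that does not contain $U$. Distinct wakes have disjoint intervals of angles. The map $f$ preserves $U$ and is locally injective along $\partial U$. So it sends the rays bounding a wake to the rays bounding a wake, multiplying the angular length by $d$ modulo $1$. Only finitely many wakes have length at least $1/d$, so some wake is periodic. Its vertex is a periodic cut point, hence outer.
\end{proof}

\subsection*{A finite test for cut points}
A point of $J$ is \emph{tame} if it is strictly preperiodic and its orbit contains no critical point and ends in a repelling cycle. Exactly one ray lands at a tame point. Tame points are dense in the boundary of every bounded Fatou component.

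\begin{prop}\label{prop:test}
There is a finite family $\mathcal A$ of sets of angles with the following properties.
\begin{enumerate}
\item Each $\Theta\in\mathcal A$ consists of the angles of a critical point in $J$, or of the angles of two tame points on the boundary of one bounded Fatou component.
\item If two periodic rays with angles $\theta,\theta'$ land at different points, then for some $j\ge0$ some $\Theta\in\mathcal A$ meets both components of $\R/\Z-\{d^j\theta,d^j\theta'\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We work with the model $P$. Let $\mathcal W$ be the finite set of its bounded Fatou components that meet a critical orbit. Internal angles identify each $\partial W$, $W\in\mathcal W$, with $\R/\Z$, so that $P$ acts as multiplication by the degree $\delta_W\le d$. Cut each such $\partial W$ by finitely many tame points into arcs of length less than $1/(2d)$. Let $\mathcal A$ consist of the pairs of external angles of consecutive cutting points, and of the sets of angles of the critical points in the Julia set.

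Let the two rays land at $a\ne b$, and suppose that the conclusion of (2) fails. Let $I_j$ be the regulated arc joining $P^j(a)$ to $P^j(b)$. It contains no critical point of the Julia set, since such a point would separate its ends.

Suppose $I_j$ crosses $W\in\mathcal W$. It meets $\partial W$ in two points, each of which is periodic or a cut point, hence not tame. They lie in the same arc of our partition. Otherwise the two rays at the ends of the arc containing one of them, joined through $W$, would separate the ends of $I_j$. So their distance is less than $1/(2d)$, and $P$ multiplies it by $\delta_W$.

It follows that $P$ is locally injective on $I_j$, and so maps it homeomorphically onto $I_{j+1}$. If $I_0$ crossed a Fatou component, the arcs $I_j$ would eventually cross periodic components, and the distances just considered would grow without bound. Hence $I_0\subseteq J(P)$. Some iterate maps $I_0$ homeomorphically to itself and fixes its ends. It has finitely many fixed points on $I_0$, all repelling, which is impossible for a homeomorphism of an interval.
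\end{proof}

\subsection*{Targets}
Let $s$ be tame, let $f^l(s)$ be periodic, and let $\phi$ be the local inverse at $f^l(s)$ of an iterate fixing this point. A \emph{tail} at $s$ is a path in the Fatou set converging to $s$ whose image under $f^l$ has the form $\bigcup_{j\ge0}\phi^j(\gamma_0)$. Here $\gamma_0$ is a compact path from a point $y$ to $\phi(y)$ in a linearizing neighborhood.

The ray landing at $s$ ends with a tail. Every bounded Fatou component with $s$ on its boundary contains a tail at $s$. A \emph{regular path} is a finite concatenation of tails, with their endpoints, and compact paths in the Fatou set.

Choose a point $v$ in each outer cycle. Let $F$ be its first return map and let $m=m(v)$. By Lemma \ref{lem:count}, exactly one repelling petal contains two rays $\rho^\pm$ landing at $v$. They bound the \emph{inner sector}, and every other sector at $v$ contains an attracting petal. Starting with this repelling petal, list the petals counterclockwise as
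$$R_1,B_1,R_2,B_2,\dots,R_m,B_m,$$
where the $R_i$ are repelling, with parametrizations $\Psi_i$.

The ends of $\rho^\pm$ lift under $\Psi_1$ to curves $\tilde\rho^\pm$ invariant under $w\mapsto w+1$. These bound a strip $S$. A left part of $\overline S$ maps homeomorphically onto a punctured neighborhood of $v$ in the closed inner sector.

A \emph{bridge} is a path $\Gamma$ from $\tilde\rho^-$ to $\tilde\rho^+$ such that, for all large $j$, the path $\Psi_1(\Gamma-j)$ is regular and consists of three parts separated by two tame points. The middle part lies in $\Int K$ and the other two lie in $\C-K$.

A \emph{target} for $B_i$ is a component $T$ of $\Psi_i^{-1}(\Int K)$ of one of the following types:
\begin{itemize}
\item[(T1)] $i\ge2$, $T+1=T$ and $\Psi_i(T)\subseteq B_{i-1}$;
\item[(T2)] $i=1$, $T+1=T$ and $T\subseteq S$;
\item[(T3)] $i=1$ and $T$ contains the middle part of a bridge.
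\end{itemize}
By the maximum principle, $T$ is simply connected.

\begin{lem}\label{lem:target}
Every $B_i$ has a target. If $v\in\partial U$ for a bounded Fatou component $U$ other than the $B_i$, then every target $T$ for $B_1$ satisfies $T+1=T$ and $\Psi_1(T)\subseteq U$.
\end{lem}
\begin{proof}
For $i\ge2$, the map $\Psi_i$ sends an upper or lower half-plane into $B_{i-1}$. This gives a target of type (T1).

Suppose $v\in\partial U$ as in the statement. Then $U$ is the only Fatou component in the inner sector with $v$ on its boundary, and $F(U)=U$. Near $v$, join a point of $U$ to its image by a short path in $U$. Lifting it gives a target $T_0$ of type (T2) with $\Psi_1(T_0)\subseteq U$. Any target of type (T2) maps into a component of the inner sector that touches $v$, hence into $U$. Finally, $T_0$ separates $\tilde\rho^-$ from $\tilde\rho^+$. So it meets the middle part of every bridge, and any target of type (T3) equals $T_0$.

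It remains to find a target for $B_1$ when there is no such $U$. In the model, take the regulated hull of the critical orbits, the finitely many periodic cut points, and the orbit of a periodic point in the inner sector. Take these points and the branch points as vertices. Each edge maps homeomorphically onto a union of edges, and no edge has a periodic point in its interior.

No edge is contained in $J(P)$. Otherwise, among such edges take a minimal non-empty family closed under covering. If one of its edges covered two edges, the tree would contain infinitely many periodic points. So an iterate maps an edge homeomorphically to itself, fixing its two repelling ends. This produces an interior fixed point, a contradiction.

Let $E$ be the edge at $v$ in the inner sector. The return map of $v$ sends an initial part of $E$ homeomorphically onto $E$, with no interior fixed point. So the iterates of any initial segment cover the interior of $E$, and no initial segment lies in $J(P)$. Thus $E$ crosses a sequence of Fatou components tending to $v$. By local connectivity, the corresponding components $W_j$ of $f$ shrink to $v$.

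Choose a regular path in $W_j$ joining two tame points on opposite sides of $E$. Together with their rays, it separates $v$ from a fixed Julia point on $E$. The angles of these two rays therefore tend to the angles of $\rho^-$ and $\rho^+$ respectively. Extend the path a short way along the two rays, and then along an equipotential to $\rho^\pm$. For large $j$ the result is close to $v$ and lies in the closed inner sector. It lifts to a bridge.
\end{proof}

\subsection*{Alignment}
The petals $B=B_i$ at the chosen points $v$ correspond bijectively to the outer basins $\Omega_B$. Write $\Psi_B=\Psi_i$.

The Fatou coordinate $\Phi_B$, taken modulo $1$, extends to a map $\Pi_B:\Omega_B\to\C/\Z$ with $\Pi_B\circ f=\Pi_B$. Its fibers are the grand orbits. The images of the critical points of $f$ are the \emph{marked points}, and $\Pi_B$ is a covering over their complement.

\begin{defn}\label{def:aligned}
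A principal polynomial is \emph{aligned} if for each $B$ there are a closed Jordan disk $D_B\subseteq\C$ and a number $\sigma_B\in\C$ with the following properties. Let $\Omega_B^\circ$ be the preimage under $\Pi_B$ of the projection of $\Int D_B$ to $\C/\Z$.
\begin{enumerate}
\item Every critical point of $f$ in $\Omega_B$ lies in $\Omega_B^\circ$.
\item $D_B+\sigma_B$ lies in a target for $B$.
\item $\Psi_B(D_B+\sigma_B)$ lies in the basin of $p$, or in $\Omega^\circ_{B'}$ for some $B'$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:rigid}
If all outer basins are rigid, then $f$ is aligned.
\end{lem}
\begin{proof}
For each $B$ choose a target $T$, and let $W$ be the Fatou component containing $\Psi_B(T)$. If $W$ lies in the basin of $p$, pick any $w_B\in T$.

Otherwise $W\subseteq\Omega_{B'}$ for some $B'$. Take $w_*\in\partial T$ with $\Psi_B'(w_*)\ne0$. Since $W$ is a Jordan domain, $\Psi_B(T)$ contains all points of $W$ near $\Psi_B(w_*)$. Iterated preimages in $W$ of critical points accumulate at every point of $\partial W$. So we can pick $w_B\in T$ to be a critical point of $\Pi_{B'}\circ\Psi_B$. Its critical value is the unique marked point of $B'$.

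Let $D_B$ be the round disk of radius $r$ about a lift $a_B$ of the marked point of $B$, with the same $r$ for all $B$. Put $\sigma_B=w_B-a_B$. In the second case above, $\Pi_{B'}\circ\Psi_B$ maps $D_B+\sigma_B$ to within $O(r^2)$ of the marked point of $B'$. So all three conditions hold for small $r$.
\end{proof}

\section{Perturbing parabolic points}\label{sec:par}

In this section we construct perturbations that open one petal of a parabolic point and keep the others.

\subsection*{Straightening}
\begin{lem}\label{lem:str}
Let $f\in\MP_d$, and let $h_n$ be polynomials tending to $0$ locally uniformly. There are $f_n\to f$ in $\MP_d$ and quasiconformal maps $\psi_n\to\mathrm{id}$, with dilatations tending to $1$, such that
$$\psi_n\circ(f+h_n)=f_n\circ\psi_n$$
on a fixed large disk containing $K(f)$.
\end{lem}
\begin{proof}
Choose $R$ so that $|f(z)|\ge3|z|$ and $f'(z)\neq0$ for $|z|\ge R$. Let $\beta$ be a smooth function equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$. For large $n$, the map $f+\beta h_n$ is quasiregular, with dilatation tending to $1$. It is holomorphic off an annulus that each orbit meets at most once. So it preserves a compactly supported Beltrami coefficient whose norm tends to $0$. Let $\psi_n(z)=z+O(1/z)$ solve the corresponding Beltrami equation.
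\end{proof}

By Mori's theorem, given any exponent less than $1$, the maps $\psi_n$ with $n$ large are uniformly H\"older on the disk with that exponent.

\subsection*{Short orbits}
Let $f_n\to f$. Let $F=f^k$ fix $v$ with multiplier $1$, and put $F_n=f_n^k$. We say that a petal at $v$ \emph{persists} if $F_n$ has fixed points $v_n\to v$ of multiplier $1$, with petals as follows.
\begin{itemize}
\item In the attracting case, each compact subset of $B$ lies in $B_n$ for large $n$, and $\Phi_n\to\Phi$ locally uniformly.
\item In the repelling case, $\Psi_n\to\Psi$ locally uniformly. Also $\Psi_n(w-j)\to v_n$ as $j\to\infty$, uniformly for large $n$ and bounded $w$.
\end{itemize}
A sequence of orbits $(x_{n,j})_{0\le j\le N_n}$, with $N_n\le\infty$, is \emph{short} if
$$|x_{n,j+1}-x_{n,j}|\le C\min(j+1,N_n-j)^{-1-\kappa}$$
for some $C,\kappa>0$ independent of $n$ and $j$. The maps $\psi_n$ of Lemma \ref{lem:str} carry short orbits to short orbits.

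\begin{lem}\label{lem:short}
Let $(x_{n,j})$ be short orbits of $F_n$ with $x_{n,0}\to x\in B$.
\begin{enumerate}
\item If $N_n=\infty$ and $x_{n,j}$ tends, without reaching it, to a fixed point of multiplier $1$, then $B$ persists. The same holds for a repelling petal and orbits of the local inverses.
\item Suppose that the $N_n$ are finite and tend to $\infty$, and that $x_{n,N_n-j}\to\Psi(w-j)$ for each $j$, where $\Psi$ parametrizes a repelling petal at $v$. Then
$$F_n^{N_n}\longrightarrow\Psi(\Phi-\Phi(x)+w)\quad\text{locally uniformly on }B.$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q\subseteq B$ be a closed Jordan disk containing $x$ in its interior. For $z\in Q$, suppress $n$ and put
$$z_j=F_n^j(z),\qquad \delta_j=x_{j+1}-x_j,\qquad u_j=(z_j-x_j)/\delta_j.$$
For the unperturbed map these ratios converge to $\Phi(z)-\Phi(x)$, uniformly on $Q$. So if $j_0$ is large and then $n$ is large, $u_{j_0}$ is close to $\Phi(z)-\Phi(x)$. By shortness, $x_j$ lies in a small disk about $v$ for $j_0\le j\le N_n-j_0$.

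In terms of divided differences,
$$u_{j+1}=u_j\,\frac{F_n[x_j,z_j]}{F_n[x_j,x_{j+1}]}.$$
Near $v$ these differences are close to $1$ and uniformly Lipschitz. Hence
$$|u_{j+1}-u_j|\le C_1|u_j|\,|u_j-1|\,|\delta_j|$$
as long as $z_j$ stays near $v$. The sum of the $|\delta_j|$ over this range is $O(j_0^{-\kappa})$. By induction, $z_j$ does stay near $v$, and
\begin{equation}\label{eq:ratio}
u_j=u_{j_0}+O(j_0^{-\kappa})\qquad(j_0\le j\le N_n-j_0).
\end{equation}

In case (1), $F_n^j$ therefore converges uniformly on $Q$ to the fixed point, so $Q$ lies in one of its basins. This is an immediate basin, as we may take $Q$ to contain both $x$ and $F(x)$ in its interior. The limit of $u_j$ is a Fatou coordinate for $F_n$, and it converges to $\Phi-\Phi(x)$ by \eqref{eq:ratio}. For a repelling petal, apply the same argument to the local inverses, and extend the convergence $\Psi_n\to\Psi$ to $\C$ by the functional equation.

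In case (2), use \eqref{eq:ratio} at $j=N_n-j_0$. By Koebe's theorem,
$$\frac{\Psi(w-j_0+u)-\Psi(w-j_0)}{\Psi(w-j_0+1)-\Psi(w-j_0)}\longrightarrow u\qquad(j_0\to\infty)$$
locally uniformly in $u$. So $z_{N_n-j_0}=\Psi(w-j_0+\Phi(z)-\Phi(x)+e)$, where $e$ is as small as we wish if $j_0$ and then $n$ are large. Now apply $F_n^{j_0}$.
\end{proof}

Suppose the perturbed maps have a parabolic point with the same multiplier and number of petals. Then the Leau--Fatou estimates are uniform and give short orbits, so all petals persist.

\subsection*{Opening one gate}
Let
$$G_\epsilon(z)=z+z^m(z-\epsilon)u(z,\epsilon),$$
where $u$ is holomorphic near $(0,0)$ and $u(0,0)=1$. Let $R_1,B_1,\dots,R_m,B_m$ be the petals of $G_0$, in the directions $1,e^{i\pi/m},e^{2i\pi/m},\dots$. Choose $x_i\in B_i$ and $y_i\in R_i$ in these directions, with $\re(-x_i^{-m})$ and $\re(y_i^{-m})$ large. Negative iterates refer to local inverses.

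\begin{lem}\label{lem:gate}
There are $\epsilon_N\to0$ such that, for large $N$, the map $G=G_{\epsilon_N}$ has the following properties.
\begin{enumerate}
\item $G^N(x_1)=G^{-N}(y_1)$, and the resulting orbits of length $2N$ from $x_1$ to $y_1$ are short.
\item For $i\ge2$, the forward orbits of $x_i$ and the backward orbits of $y_i$ are short and tend to $0$. They do so through the $2m-2$ petals of $G$ at $0$, one through each, in the cyclic order $y_2,x_2,\dots,y_m,x_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\epsilon=N^{-1/m}a$, where $a$ ranges over a small disk about $a_0=\pi^{1/m}e^{i\pi/(2m)}$. Thus $a_0^m=i\pi$. In the coordinate $\zeta=N^{1/m}z$, the map becomes
\begin{equation}\label{eq:euler}
\zeta\longmapsto\zeta+N^{-1}\zeta^m(\zeta-a)(1+o(1)),
\end{equation}
uniformly on bounded sets.

\emph{The vector field.} Consider $\dot\zeta=\zeta^m(\zeta-a)$, and let
$$E(s)=(1-s)\exp\Big(s+\frac{s^2}2+\dots+\frac{s^{m-1}}{m-1}\Big).$$
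Along trajectories, $\log E(a/\zeta)$ has derivative $a^m$. For each of the $2m$ petal directions, exactly one trajectory reaches $\infty$ in that direction at time $0$. We call it a \emph{separatrix}. It is defined for small $t>0$ in an attracting direction, and for small $t<0$ in a repelling one. It satisfies
\begin{equation}\label{eq:sep}
E(a/\zeta(t))=\exp(a^mt).
\end{equation}

For $a=a_0$, the separatrices correspond under $s=a_0/\zeta$ to the $2m$ branches of $\{|E|=1\}$ issuing from $0$. The function $E$ has no critical point other than possibly $0$, and no finite singular values other than $0$ and $1$. It decreases from $1$ to $0$ on $[0,1]$. The component of $\{|E|<1\}$ containing $(0,1]$ contains the simple zero $s=1$, so $E$ maps it conformally onto $\D$. Its boundary is a loop formed by the branches in the directions $\arg s=\pm\pi/(2m)$. Thus the separatrices of $B_1$ and $R_1$ form a single orbit from $\infty$ to $\infty$. By \eqref{eq:sep}, it has total duration $2$.

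No other branch returns to $0$. Indeed, a loop in $\{|E|=1\}$ bounds a domain in which $|E|<1$, and this domain must contain the zero of $E$. So the other branches tend to $s=\infty$. If $m\geq2$, then near $\infty$ the level set has exactly one arc asymptotic to each of the $2m-2$ directions where $\re s^{m-1}=0$. Hence the other separatrices tend to $\zeta=0$, one along each attracting or repelling direction of the field there. They are disjoint, so their cyclic order is preserved.

\emph{Convergence to separatrices.} Let $z_j=G_\epsilon^j(x_i)$ and $w_j=-1/(mz_j^m)$. Then
$$w_{j+1}=w_j+1+O(|z_j|+|\epsilon/z_j|).$$
For a small fixed $t_0>0$, induction shows that the error is at most $1/2$ for $j\le t_0N$. In this range $|w_j|\asymp j+1$ and $|z_{j+1}-z_j|=O((j+1)^{-1-1/m})$. Summing the errors gives
$$w_{\lfloor tN\rfloor}/N=t+O(t^{1+1/m})+o(1)\qquad(0<t\le t_0).$$
By \eqref{eq:euler} and the convergence of Euler's method, every subsequential limit of $t\mapsto N^{1/m}z_{\lfloor tN\rfloor}$ is a trajectory. By the last estimate it is the separatrix of $B_i$.

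Euler's method then gives convergence on each compact time interval on which this separatrix is defined, uniformly in $a$ near $a_0$. On such an interval the steps have size $O(N^{-1-1/m})$. The same arguments apply to the backward orbits of the $y_i$, because $G_\epsilon^{-1}(z)=z-z^m(z-\epsilon)(1+O(|z|+|\epsilon|))$.

\emph{Proof of (1).} The holomorphic functions $N^{1/m}G_\epsilon^N(x_1)$ and $N^{1/m}G_\epsilon^{-N}(y_1)$ of $a$ converge to the positions of the two separatrices at times $1$ and $-1$. These positions agree at $a=a_0$. By \eqref{eq:sep} they can agree only where $\exp(2a^m)=1$. Hurwitz's theorem gives $a_N\to a_0$ for which $G^N(x_1)=G^{-N}(y_1)$. Shortness follows from the bounds on the steps.

\emph{Proof of (2).} Let $m\ge2$ and $i\ge2$. Fix a large time $t_1$, at which the separatrix of $B_i$ is close to $0$ in an attracting direction. Put $w'_j=1/((m-1)\epsilon z_j^{m-1})$. Then
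$$w'_{j+1}=w'_j+1+O(|z_j/\epsilon|+|\epsilon|).$$
At $j=\lfloor t_1N\rfloor$, the number $w'_j/N$ is large and has small argument. So the error stays below $1/2$ from then on, and $|w'_j|\asymp j$. The orbit tends to $0$ in the corresponding petal. Since $j\ge N$, its steps satisfy
$$|z_{j+1}-z_j|=O(|z_j|/j)=O\big(j^{-1}(|\epsilon|j)^{-1/(m-1)}\big)=O(j^{-1-1/m}).$$
Backward orbits are treated in the same way.
\end{proof}

\section{Perturbing aligned polynomials}\label{sec:ind}

The \emph{complexity} of a geometrically finite polynomial is the number of critical points in its Julia set plus the number of cycles of attracting petals. In this section we prove the following.

\begin{prop}\label{prop:step}
Let $f$ be aligned.
\begin{enumerate}
\item If $f_n\to f$ preserves relations, then $f_n$ is aligned for large $n$.
\item If $f\notin\PH_d$, then $f$ is a limit of aligned polynomials of smaller complexity.
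\end{enumerate}
\end{prop}

\subsection*{Four kinds of perturbation}
Let $Z$ be the finite set consisting of the non-repelling periodic points of $f$ and the orbits of its critical points in $J$. A polynomial is \emph{flat} at $z$ if it vanishes there to an order exceeding all local degrees and parabolic multiplicities of $f$.

We treat four kinds of sequences $f_n\to f$ together. In the last three we specify $g_n=f+h_n$ and obtain $f_n$ from Lemma \ref{lem:str}; statements about $g_n$ pass to $f_n$ through $\psi_n$. We write $p_n$ for the continuation of $p$. When $p_n$ is attracting, $U_n$ denotes its immediate basin.

\medskip\noindent\textbf{Case 0: any sequence preserving relations.}

\medskip\noindent\textbf{Case A: some critical orbit meets the boundary of an immediate basin of $p$.}
Choose such a critical point $c$ that is not a forward image of another critical point. Let $x=f^l(c)$ be periodic, and let $U$ be an immediate basin of $p$ with $x\in\partial U$. Choose a polynomial $h$ flat on $Z-\{c\}$, with $h-1$ flat at $c$. Put $g_\eta=f+\eta h$.

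Take an iterate of $f$ fixing $x$ and $U$. Let $\phi$ be this iterate if $x=p$, and its local inverse at $x$ otherwise. There is a path $\gamma_0\subseteq U$ from a point $y$ to $\phi(y)$, near which $\phi^j\to x$ uniformly. If $x$ is outer, this holds because $U$ lies in the inner sector.

The corresponding maps $\phi_\eta^j$ tend to $x$ near $\gamma_0$, uniformly for small $\eta$. So $y_j(\eta)=\phi_\eta^j(y)$ is joined to $x$ by a path that, apart from its endpoint $x$, lies in the basin of $p$ for $g_\eta$. Its diameter tends to $0$ as $j\to\infty$.

The function $g_\eta^l(c)-x$ has an isolated zero at $\eta=0$. By Hurwitz's theorem there are $\eta_n\to0$ with $g_{\eta_n}^l(c)=y_n(\eta_n)$. Put $g_n=g_{\eta_n}$. Then $c$ lies in the basin of $p$.

Pull back the small path by $g_n^{l-1}$, starting at $g_n(c)$. This gives a path to $f(c)$. Pulling back once more joins $c$ to every preimage of $f(c)$ near $c$. Therefore
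\begin{equation}\label{eq:star}
\begin{gathered}
\text{all points of $g_n^{-l}(x)$ near $c$ lie on the boundary}\\
\text{of the Fatou component containing $c$.}
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Case B: Case A does not apply, and $p$ is parabolic.}
In a suitable coordinate at $p$,
$$f(z)=\lambda z(1+z^\nu+O(z^{\nu+1})),\qquad\lambda^\nu=1.$$
By Hermite interpolation, choose $h_n\to0$ of bounded degree, flat on $Z-\{p\}$, such that in this coordinate
$$g_n(z)=(1-1/n)\lambda z(1+z^\nu+O(z^{\nu+1})).$$
In terms of $w=-1/(\nu z^\nu)$, this map is
$$w\longmapsto(1-1/n)^{-\nu}\big(w+1+O(|w|^{-1/\nu})\big).$$
So for a fixed large $M$, the $\nu$ regions $\re w>M$ are attracted to $p$. Each has $p$ in its closure, and so lies in the immediate basin. Hence every compact subset of an immediate basin of $p$ for $f$ lies in $U_n$ for large $n$.

\medskip\noindent\textbf{Case C: Case A does not apply, $p$ is attracting, and $f\notin\PH_d$.}
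By Lemma \ref{lem:wake}, one of the chosen outer points $v$ lies on the boundary of the immediate basin $U$ of $p$. Let $k$ be its period and $m=m(v)$. Choose $h$ flat on $Z-\{v\}$ and vanishing to order exactly $m$ at $v$.

Take an affine coordinate with $v=0$, in which $f^k(z)=z+z^{m+1}+\cdots$ and $R_1$ points along $\R^+$. Then
$$(f+\eta h)^k(z)-z=z^m\big(z\,u_1(z)+\eta\,u_2(z,\eta)\big),$$
with $u_1(0)=1$ and $u_2(0,0)\ne0$. After a holomorphic change of parameter $\eta\mapsto\epsilon$, this family has the form $G_\epsilon$ of Lemma \ref{lem:gate}.

Write $\Phi,\Psi,\Pi,\Omega,\sigma$ for the data of $B_1$. Apply Lemma \ref{lem:gate} with $y_1=\Psi(\Phi(x_1)+\sigma-j)$, where $j$ is a large integer. This defines $g_n$. By Lemma \ref{lem:short},
\begin{itemize}
\item the petals $R_2,B_2,\dots,R_m,B_m$ persist, and when $m\ge2$ they are the petals of $v_n$, in this cyclic order;
\item suitable iterates of $f_n$ converge on $B_1$ to the Lavaurs map $\Psi(\Phi+\sigma)$.
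\end{itemize}

Let $T$ be the target containing $D_{B_1}+\sigma$. By Lemma \ref{lem:target}, $T+1=T$ and $\Psi(T)\subseteq U$. So
$$A=(T-\sigma)/\Z$$
is an essential annulus in $\C/\Z$ containing the projection of $D_{B_1}$. The Lavaurs map sends $B_1\cap\Pi^{-1}(A)$ into $U$. Hence each compact subset of $\Pi^{-1}(A)$ lies in the basin of $p_n$ for large $n$.

\medskip
If $f\notin\PH_d$, one of Cases A, B, C applies. Call a parabolic cycle \emph{intact} unless it is $p$ in Case B or the cycle of $v$ in Case C. All petals of intact cycles persist. Every critical orbit in $J$ ends in a repelling or intact cycle.

\subsection*{Pushing paths into the annulus}
Let $\Omega^*$ be the set of points of $\Int K$ having a neighborhood that lies in $\Int K(f_n)$ for all large $n$. It is completely invariant under $f$. In Cases 0, A and B we have $\Omega^*=\Int K$. In Case C, the set $\Omega^*$ contains $\Int K-\Omega$ and $\Pi^{-1}(A)$. The next lemma makes up for the missing part.

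\begin{lem}\label{lem:push}
In Case C, let $Q_0\subseteq A$ and $Q\subseteq\C/\Z$ be compact. There is a homeomorphism $\tau$ of $\C$ that commutes with $f$, preserves each Fatou component, is the identity on $\C-\Omega$ and on $\Pi^{-1}(Q_0)$, and maps $\Pi^{-1}(Q)$ into $\Pi^{-1}(A)$.
\end{lem}
\begin{proof}
Enlarge $Q_0$ to a smooth closed essential annulus in $A$ that contains the marked points. A smooth isotopy, compactly supported outside $Q_0$, moves $Q$ into $A$. Its final map is a finite product of homeomorphisms, each supported in a round disk $\Delta$ whose double $2\Delta$ is embedded and misses $Q_0$.

The components of $\Pi^{-1}(2\Delta)$ are disjoint subsets of $K$, each mapped conformally onto $2\Delta$. By Koebe's theorem and finiteness of area, the diameters of the components of $\Pi^{-1}(\Delta)$ tend to $0$. So each factor lifts, component by component, to a homeomorphism of $\C$ that is the identity elsewhere. These lifts commute with $f$. Let $\tau$ be their product.
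\end{proof}

We record three consequences, valid in Case C.

First, $B_1\cap\Pi^{-1}(A)$ is connected, since a path in $B_1$ between two of its points can be pushed into it. This set is forward invariant under $f^k$, so the Fatou component of $f_n$ containing a large compact part of it is periodic. Thus
\begin{equation}\label{eq:merge}
\text{each compact subset of $B_1\cap\Pi^{-1}(A)$ lies in $U_n$ for large $n$.}
\end{equation}

Second, the part of a regular path inside $\Omega$ has compact image under $\Pi$. So a suitable $\tau$ turns it into a regular path with the same tame points that meets $\Int K$ only in $\Omega^*$.

Third, let $\Psi'$ parametrize any repelling petal. Points $w\in\C$ correspond to the backward orbits $(\Psi'(w-j))_{j\ge0}$ converging to the parabolic point through that petal. Since $\tau$ fixes the external rays, it induces a homeomorphism $\hat\tau$ of $\C$ with $\Psi'\circ\hat\tau=\tau\circ\Psi'$. This map commutes with $w\mapsto w+1$. It fixes $w$ whenever $\Psi'(w)\notin\Omega$ or $\Pi(\Psi'(w))\in Q_0$.

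\subsection*{The perturbed maps are aligned}
\begin{proof}[Proof of Proposition \ref{prop:step}]
We show in all four cases that $f_n$ is aligned for large $n$, and that the complexity drops in Cases A, B and C.

\emph{Step 1: geometric finiteness.} Every critical point of $f_n$ is close to a critical point of $f$. If the latter lies in the Fatou set, the former is attracted to $p_n$ or to a persistent petal. In Case C this uses condition (1) of Definition \ref{def:aligned}.

A critical point of $f$ in $J$ keeps its local degree and its finite orbit, which ends in a repelling or parabolic cycle. The one exception is $c$ in Case A, which is attracted to $p_n$.

So $f_n$ is geometrically finite. Its only non-repelling cycles are $p_n$ and the parabolic cycles carrying persistent petals, since any other would attract a critical point. The complexity drops in Cases A, B and C.

\emph{Step 2: paths and rays.} A regular path that meets $\Int K$ only in $\Omega^*$ is a uniform limit of regular paths for $f_n$. These pass through the continuations of its tame points, and their pieces lie correspondingly in $\Int K(f_n)$ or in $\C-K(f_n)$. For compact pieces this is immediate. For a tail, extend $\gamma_0$ slightly so that it ends at $\phi_n(y)$, iterate the local inverse $\phi_n$, and pull back by $f_n^l$.

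The same reasoning applies to a periodic ray that lands at a repelling point (see \cite[Lemma B.1]{GM}) or through a persistent petal. The ray of $f_n$ with the same angle converges to it uniformly and lands at the continuation of its landing point. The images and preimages of these rays also converge uniformly.

\emph{Step 3: no new pairs of periodic rays.} Let $\mathcal A$ be given by Proposition \ref{prop:test}. We claim that for large $n$ and each $\Theta\in\mathcal A$, the rays of $f_n$ with angles in $\Theta$ land at one point, or on the boundary of one bounded Fatou component.

For a pair of tame points, join them by a regular path in their Fatou component. Push it into $\Omega^*$ in Case C, and apply Step 2.

Now let $\Theta$ be the set of angles of a critical point $c'$, with $f^l(c')$ periodic. By Step 2 the rays land near $c'$, at points mapped by $f_n^l$ to the continuation of $f^l(c')$. If the orbit of $c'$ is kept, the continuation of $c'$ is the only such point, because the local degree of $f_n^l$ is unchanged. For $c'=c$ in Case A, use \eqref{eq:star}. This proves the claim.

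The angles in $\Theta$ are not periodic. So two periodic rays of $f_n$ with a common landing point cannot separate them. By Proposition \ref{prop:test},
\begin{equation}\label{eq:pairs}
\text{periodic rays that land together for $f_n$ also land together for $f$.}
\end{equation}

\emph{Step 4: $f_n$ is principal.} Suppose that two rays land at a repelling periodic point of $f_n$. By \eqref{eq:pairs} they land at a parabolic point of $f$. By Step 2, neither lands through a persistent petal. So, after iterating, they are two rays landing at $p$ in Case B, or they are $\rho^\pm$ at $v$ in Case C.

In the first case they separate two immediate basins of $p$. In the second they separate $U$ from $B_1$. Fix in advance a tame point on the boundary of each of these finitely many components. By Case B, or by \eqref{eq:merge} and Lemma \ref{lem:push}, together with Step 2, the continuations of these points all lie on $\partial U_n$. The two rays separate two of them, which is a contradiction.

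An intact outer point keeps its $m+1$ rays, so it is not a sink of $f_n$.

Consider $v_n$ in Case C with $m\ge2$. Take a point $w$ in a target for $B_2$ with $\Psi_2(w)\in\Pi^{-1}(A)$; condition (3) of Definition \ref{def:aligned} shows that any $w\in D_{B_2}+\sigma_{B_2}$ will do. Join $w$ to $w+1$ by a path in the target. After applying $\hat\tau$, the image of this path lies in $B_1\cap\Pi^{-1}(A)$. By \eqref{eq:merge}, for large $n$,
\begin{equation}\label{eq:inner}
\text{$w$ lies in a translation invariant component of $\Psi_{2,n}^{-1}(U_n)$.}
\end{equation}
So $v_n\in\partial U_n$. The sector at $v_n$ containing $U_n$ contains no petal, and $v_n$ is not a sink.

By Lemma \ref{lem:count}, $p_n$ is therefore the unique sink, and $f_n$ is principal. At an intact outer point, the petals keep their labels. At $v_n$, \eqref{eq:inner} shows that the inner sector lies in the continuation of $R_2$. So the list of petals at $v_n$ is $R_2,B_2,\dots,R_m,B_m$.

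\emph{Step 5: $f_n$ is aligned.} For each persistent outer petal $B$, keep the same $D_B$ and $\sigma_B$. Conditions (1) and (3) of Definition \ref{def:aligned} hold for large $n$ by the convergence of the Fatou coordinates. In Case C we also use that compact subsets of $\Omega^\circ_{B_1}\subseteq\Pi^{-1}(A)$ now lie in the basin of $p_n$.

For condition (2), put $D'=D_B+\sigma_B$. Let $T$ be the target containing $D'$, and let $w\in D'$. Note that $\Psi_B(D')\subseteq\Omega^*$. For types (T1) and (T2), choose a path in $T$ from $w$ to $w+1$. For type (T3), choose a bridge and a path in $T$ from its middle part to $w$.

In Case C, apply $\hat\tau$ to these paths, taking $Q_0$ to contain the projection of $D_{B_1}$. This fixes $D'$ and the lifted rays. We may therefore assume that the images of the paths under $\Psi_B$ meet $\Int K$ only in $\Omega^*$.

For large $n$, the disk $D'$ and the chosen path in $T$ lie in one component $T_n$ of $\Psi_{B,n}^{-1}(\Int K(f_n))$. We check that $T_n$ is a target.
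\begin{itemize}
\item For type (T1), $T_n$ is translation invariant and maps into the continuation of the preceding petal, so it has type (T1). The exception is $B=B_2$ at $v$ in Case C, where it has type (T2) by \eqref{eq:inner}.
\item For type (T2), $T_n$ is translation invariant and lies between the lifted rays, which converge by Step 2.
\item For type (T3), translate the bridge far to the left, where $\Psi_B$ is injective. Approximate its image by Step 2, lift by $\Psi_{B,n}$, and extend slightly to reach the lifted rays of $f_n$. Translating back gives a bridge whose middle part lies in $T_n$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:aligned} and \ref{thm:rigid}]
By Proposition \ref{prop:step}(2) and induction on the complexity, every aligned polynomial lies in $\cH$. By Proposition \ref{prop:step}(1), it does so stably. Theorem \ref{thm:rigid} then follows from Lemma \ref{lem:rigid}.
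\end{proof}

\section{Quasiconformal conjugacy classes}\label{sec:qc}

In this section we reduce Theorem \ref{thm:main} to Theorem \ref{thm:rigid}, and we show that the conjugacy is needed.

\subsection*{Collapsing the marked points}
\begin{prop}\label{prop:sq}
Let $f$ be principal. There are $f_n\in\MP_d$, conjugate to $f$ by quasiconformal maps with dilatation supported in the non-rigid outer basins, that converge to a principal polynomial $f_\infty$ whose outer basins are all rigid. The convergence $f_n\to f_\infty$ preserves relations.
\end{prop}
\begin{proof}
In the cylinder of each non-rigid outer basin, choose smooth closed Jordan disks $D_1,D_2,D_3$, each in the interior of the next, with all marked points in $\Int D_1$. Choose a Beltrami coefficient supported in $D_2-D_1$ that gives this annulus modulus at least $n$. Pull it back by $\Pi_B$, and extend it by $0$. Let $\chi_n(z)=z+O(1/z)$ solve the Beltrami equation, and put $f_n=\chi_n\circ f\circ\chi_n^{-1}\in\MP_d$.

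Let $\Delta$ be a component of $\Pi_B^{-1}(\Int D_3)$. It is a Jordan disk, and its forward images are distinct disks of the same kind. So $\Pi_B:\Delta\to\Int D_3$ is proper, of degree at most $2^{d-1}$. The preimage in $\Delta$ of $\Int D_3-D_2$ is a collar of $\partial\Delta$ whose modulus has a uniform lower bound, and $\chi_n$ is conformal on this collar.

Uniformize $\Delta$ and $\chi_n(\Delta)$. By reflection and Koebe's theorem, the induced circle map is uniformly quasisymmetric. Hence $\chi_n|_{\partial\Delta}$ has an $L$-quasiconformal extension $\Delta\to\chi_n(\Delta)$, with $L$ independent of $n$ and $\Delta$.

Replace $\chi_n$ by these extensions on one disk after another. For fixed $n$ the resulting maps are uniformly quasiconformal, so they converge to a quasiconformal map $\chi_n'$. Off the union of the disks, $\chi'_n$ equals $\chi_n$. The two maps therefore have the same derivatives almost everywhere on that set, and $\chi'_n$ is $L$-quasiconformal.

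After passing to a subsequence, $\chi'_n$ converges to a quasiconformal map $\chi$, and $f_n$ converges to some $f_\infty\in\MP_d$. We have $f_\infty\circ\chi=\chi\circ f$ off the disks, and $f_\infty(\chi(\Delta))\subseteq\chi(f(\Delta))$ for each disk $\Delta$. So $\chi$ maps $K(f)$ onto $K(f_\infty)$ and conjugates the two maps on their Julia sets. It matches external rays, and it matches the critical points in the Julia sets together with their local degrees. It also matches Fatou components together with the cycles that attract them.

Thus $f_\infty$ is geometrically finite and principal. Since $\chi_n\to\chi$ on $J(f)$, the convergence $f_n\to f_\infty$ preserves relations.

In a non-rigid basin, the marked points of $f_n$ lie in a disk of the cylinder surrounded by a contractible annulus of modulus at least $n$. Their diameter therefore tends to $0$. In a rigid basin there is only one marked point. The petals of $f_\infty$ persist along $f_n$, so each marked point of $f_\infty$ is a limit of marked points of $f_n$. Hence every outer basin of $f_\infty$ is rigid.
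\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being geometrically finite and principal is invariant under conjugacy by a homeomorphism of the plane. So (1)$\Rightarrow$(2) follows from Proposition \ref{prop:nec}. The implication (3)$\Rightarrow$(1) is clear.

Assume (2), and take $f_n\to f_\infty$ as in Proposition \ref{prop:sq}. By Lemma \ref{lem:rigid}, $f_\infty$ is aligned. By Proposition \ref{prop:step}(1), so is $f_n$ for large $n$. By Theorem \ref{thm:aligned}, such an $f_n$ lies stably in $\cH$. This proves (3).
\end{proof}

\subsection*{Principal polynomials outside $\cH$}
\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $n=d-3\ge1$, and let $Q$ be the quadratic Taylor polynomial of $z^{-n}$ at $1$. For small $\epsilon\ge0$ put
$$f_\epsilon(z)=z^{n+1}\big(Q(z)-\epsilon(z-1)^2\big).$$
This polynomial has degree $d$, and we identify it with an affine conjugate in $\MP_d$. With $b=\binom{n+2}{3}$,
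$$f_\epsilon(z)-z=-\epsilon(z-1)^2+\big(b-(n+1)\epsilon\big)(z-1)^3+\cdots.$$

The Taylor coefficients of $z^{-n}$ in powers of $1-z$ are positive. So $0<f_\epsilon(x)<x$ on $(0,1)$, and $1$ lies on the boundary of the immediate basin $U$ of the superattracting point $0$.

For $\epsilon=0$, the point $1$ has two petals, interchanged by complex conjugation. So the two non-zero critical points are not real, and this remains true for small $\epsilon$. For $\epsilon>0$ there is one petal $B$. It is symmetric about $\R$, and therefore contains both of these critical points.

The Hubbard tree of the model joins the centers of $U$ and $B$, and meets the Julia set only at the point corresponding to $1$. Every periodic cut point lies on the Hubbard tree, so $1$ is the only one. It has one petal and at least two rays, so it is not a sink. Thus $f_\epsilon$ is principal.

The holomorphic fixed point index of $f_\epsilon$ at $1$ is
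$$\frac{b-(n+1)\epsilon}{\epsilon^2},$$
which exceeds $1$ for small $\epsilon>0$. A nearby map in $\PH_d$ would have its attracting fixed point near $0$, and two repelling fixed points near $1$. Each of these has index $1/(1-\lambda)$, of real part less than $1/2$. Their sum tends to the index of $f_\epsilon$ at $1$, a contradiction. Hence $f_\epsilon\notin\cH$.
\end{proof}

\end{document}
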